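\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\spec}{\operatorname{spec}}

\begin{document}

\title{The Polaron and One-Boson Branches at Weak Coupling:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent\textbf{Abstract} A short proof is given of the theorem of
Angelescu, Minlos and Zagrebnov on the two lowest spectral branches of a
particle weakly coupled to a Bose field in dimension $d\geq3$. Both branches
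are obtained from one explicit family of vectors, each consisting of a
dressed particle and one extra boson. The ground state is treated by
completing a square, and the one-boson subspace by Cook's method. The proof
also shows that the set of momenta with an isolated ground state is
star-shaped, and that the one-boson dispersion law is the sum of the boson
and polaron energies.\par}

\section{Introduction}

We consider a quantum particle in $\R^d$ coupled linearly to a Bose field, as
in Fr\"ohlich's model of the polaron \cite{HF}. Continuing the work of Minlos
\cite{Min}, Angelescu, Minlos and Zagrebnov \cite{AMZ} described the bottom of
the spectrum of its Hamiltonian $H_p$ at total momentum $p$, for $d\ge3$ and
weak coupling. There is an isolated ground state for $p$ in a bounded domain,
and there is a continuous one-boson branch for every $p$. Their proof solves a
hierarchy of equations for the many-boson components, develops the stationary
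scattering theory of an energy-dependent generalized Friedrichs model, and
orthonormalizes the resulting generalized eigenfunctions. Our purpose is to
prove their theorem without these three steps.

Later work concerns couplings which do not depend on the momentum of the
particle. For the bottom of the spectrum see \cite{Mo}, and the earlier paper
\cite{Sp}. For analytic dispersion laws, a Mourre estimate \cite{MR} and
asymptotic completeness \cite{DM} are known below the two-boson threshold at
any coupling. For constant boson energy and singular couplings, the discrete
spectrum at weak coupling was studied by Dahlb\ae k \cite{Da}, Seiringer
\cite{Se} and Mitrouskas \cite{Mit}. Schmidt \cite{Sch} proved that the
three-dimensional Fr\"ohlich polaron has no ground state at large momentum,
whatever the coupling. These results go further than \cite{AMZ} for their
models, but do not contain its theorem.

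We use no result of these papers, but we borrow the following ideas.
Eliminating the states with two or more bosons is the starting point of
\cite{AMZ}. Seiringer \cite[Sect.~2]{Se} showed that the pull-through formula
gives the outcome in closed form; for his model Lemma~\ref{L:form} below is
his formula at $p=0$, extended to small $p$ in \cite{Mit}. Adding one boson to
a polaron is the usual way to form scattering states \cite{JF,Sp,DM}, and we
treat these by Cook's method \cite{Co}. Schmidt \cite{Sch} uses the same
states in an estimate at the threshold which rests, as ours does, on the local
integrability of $|q|^{-2}$. What we add is a way of deriving the whole
theorem, uniformly in $p$, from a single family of dressed states taken off
the energy shell.

We now fix the model. Let $\cF=\bigoplus_{n\ge0}\cH^{(n)}$ be the symmetric
Fock space over $\cH^{(1)}=L^2(\R^d)$, with vectors $F=\{f_n\}$, norm
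$\|F\|^2=\sum_n\|f_n\|_{L^2}^2/n!$ and vacuum $\Omega$. Scalar products are
antilinear in the first argument. The operator $H_p=H_p^{(0)}+\alpha V_p$,
$\alpha>0$, is given by
\begin{equation}\label{H}
\begin{split}
(H_pF)_n(q_1,\dots,q_n)={}&e^0_{n,p}(q_1,\dots,q_n)\,f_n(q_1,\dots,q_n)\\
&+\alpha\sum_{i=1}^n c(r;q_i)\,f_{n-1}(q_1,\dots,\check q_i,\dots,q_n)\\
&+\alpha\int\overline{c(r-q;q)}\,f_{n+1}(q_1,\dots,q_n,q)\,dq .
\end{split}
\end{equation}
Here $\check q_i$ marks an omitted variable, $r=p-\sum_jq_j$ is the momentum
of the particle, and $e^0_{n,p}=\frac12r^2+\sum_j\eps(q_j)$. The assumptions
are those of \cite{AMZ}:
\begin{enumerate}
\item $\eps\in C^\infty(\R^d)$ is a convex non-decreasing function of $|q|$,
its derivatives of order $\ge1$ are bounded, and
$\eps(q_1)+\eps(q_2)\ge\eps(q_1+q_2)+c_o$ with a constant $c_o>0$.
\item $c$ is smooth, and
$|\partial_k^\beta\partial_q^\gamma c(k;q)|\le C_{\beta,\gamma}h(q)$ for all
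multi-indices $\beta,\gamma$, where $h$ is bounded and rapidly decreasing.
\end{enumerate}
Let $H_p^{(\ge n)}$ be the compression of $H_p$ to
$\cH^{(\ge n)}=\bigoplus_{m\ge n}\cH^{(m)}$. As in \cite{AMZ}, the thresholds
are
\[
\lambda_n^0(p)=\min e^0_{n,p},\qquad
\lambda_n(p)=\inf\spec H_p^{(\ge n)},\qquad n\ge1 .
\]
By convexity and symmetry the minimum is attained at a point with
$q_1=\dots=q_n$. Condition 1 implies that $\lambda_n^0$ is Lipschitz
continuous and that
\begin{equation}\label{gap}
\eps\ge c_o,\qquad \lambda^0_{n+1}(p)\ge\lambda^0_n(p)+c_o .
\end{equation}
We write $v_p=V_p\Omega\in\cH^{(1)}$, that is, $v_p(q)=c(p-q;q)$.

\begin{theorem}[{\cite[Theorem 1.1]{AMZ}}]\label{T}
Let $d\ge3$ and assume conditions 1 and 2.

\noindent 1) There is $\alpha_0>0$ such that the following holds for
$\alpha<\alpha_0$. One has $\lambda_1(p)<\lambda_2(p)$ for all $p$. There is a
bounded domain $G^{(0)}\subset\R^d$ such that the spectrum of $H_p$ in
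$(-\infty,\lambda_1(p))$ is empty for $p\notin G^{(0)}$, and consists of one
simple eigenvalue $\xi_p^{(0)}$, the ground state energy, for $p\in G^{(0)}$.
If $p'\to p\in\partial G^{(0)}$ within $G^{(0)}$, then
$\xi^{(0)}_{p'}\to\lambda_1(p)$. Finally,
\begin{equation}\label{strict}
\lambda_1(p)\le\lambda_1^0(p),\qquad\lambda_2(p)\le\lambda_2^0(p),\qquad
\xi_p^{(0)}\le p^2/2,
\end{equation}
and these inequalities are strict if $v_k\ne0$ in $L^2(\R^d)$ for every $k$.

\noindent 2) For every $p$ and every $\kappa<\lambda_2^0(p)$ there is
$\bar\alpha_0>0$, depending on $p$ and $\kappa$ only through
$\lambda_2^0(p)-\kappa$, with the following property. If $\alpha<\bar\alpha_0$
and $\kappa>\lambda_1(p)$, there are a bounded domain
$G_p^{(1),\kappa}\subset\R^d$, a $C^\infty$ function $\xi_p^\kappa$ on it with
range $[\lambda_1(p),\kappa)$, and an invariant subspace
$\cH_1^\kappa(p)\subset\cF$ on which $H_p$ is unitarily equivalent to
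multiplication by $\xi_p^\kappa$ in $L^2(G_p^{(1),\kappa},dq)$. For
$\kappa_1<\kappa_2$ one has $G_p^{(1),\kappa_1}\subset G_p^{(1),\kappa_2}$,
and $\xi_p^{\kappa_2}$ extends $\xi_p^{\kappa_1}$.
\end{theorem}

\begin{remark}
In \cite{AMZ} the inequalities \eqref{strict} are stated as strict, with no
proviso. One is needed, since $c\equiv0$ satisfies condition 2 and gives three
equalities. The proof in \cite[Sect.~4.1]{AMZ} uses a stronger property than
ours, namely that $|v_p|^2$ has positive integral over the energy surfaces.
By \eqref{strict}, part 2) covers the interval
$\lambda_1(p)<\kappa<\lambda_2(p)$ of \cite{AMZ}; we use $\lambda_2^0(p)$
because it does not depend on $\alpha$. By a domain we mean a nonempty
connected open set.
\end{remark}

The proof also answers a question raised in \cite[Sect.~6]{AMZ}.

\begin{corollary}\label{C}
If $q\in G_p^{(1),\kappa}$, then $p-q\in G^{(0)}$ and
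$\xi_p^\kappa(q)=\eps(q)+\xi^{(0)}_{p-q}$.
\end{corollary}

\section{Outline of the proof}

A boson of momentum $q$ which does not interact leaves the rest of the system
with the Hamiltonian
\[
H_p(q)=H_{p-q}+\eps(q).
\]
For real $z$ below the two-boson threshold, one application of a bounded
resolvent gives a vector $u=u_p(z;q)$ with vacuum component $1$, and a number
$g=g_p(z;q)$, such that
\begin{equation}\label{main}
(H_p(q)-z)\,u=g\,\Omega .
\end{equation}
The function $g$ decreases in $z$ and is uniformly convex in $q$. We restore
the extra boson by forming the vectors $\int\varphi(q)a^*(q)u_p(z;q)\,dq$, and
use them in two ways.

If $z$ is fixed, such a vector has one-boson component $\varphi$. Every state
orthogonal to the vacuum is therefore such a vector plus a state with at least
two bosons. Completing the square in the latter reduces the form of $H_p-z$ to
$\int g|\varphi|^2$, with an error at most $C\alpha^2(\int h|\varphi|)^2$. For
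$d\ge3$ the Schwarz inequality absorbs the error, even at the threshold. This
leads to part 1).

If instead $z=\xi(q)$ is the zero of $g_p(\,\cdot\,;q)$, then $u$ is an
eigenvector of $H_p(q)$. The same vectors now solve the Schr\"odinger equation
up to an error which is integrable in time. This gives part 2).

\section{Elimination of the states with two or more bosons}\label{S:elim}

Let $N$ be the number operator, $(a(q)F)_n=f_{n+1}(\,\cdot\,,q)$, and let
$\hat c_p(q)$ act on each $\cH^{(n)}$ as multiplication by
$c(p-q-\sum_jq_j;q)$. This operator and all its derivatives in $(p,q)$ have
norm $O(h(q))$. For a function $\Phi:\R^d\to\cF$, the vector
$\int a^*(q)\Phi(q)dq$ has the components
$\sum_i\Phi(q_i)_{n-1}(q_1,\dots,\check q_i,\dots,q_n)$. This operation is
adjoint to $F\mapsto a(\cdot)F$, and the commutation relations read
\begin{equation}\label{ccr}
\Bigl\|\int a^*(q)\Phi(q)\,dq\Bigr\|^2=\int\|\Phi(q)\|^2dq
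+\iint\bigl(a(q')\Phi(q),a(q)\Phi(q')\bigr)\,dq\,dq' .
\end{equation}
The right side is at most $\int\|(N+1)^{1/2}\Phi(q)\|^2dq$. Since
$V_p=\int(a^*(q)\hat c_p(q)+\hat c_p(q)^*a(q))\,dq$, we get
\begin{equation}\label{V}
\|(\partial_p^\beta V_p)F\|\le C_\beta\|(N+1)^{1/2}F\|,\qquad|\beta|\ge0 .
\end{equation}
By the Kato--Rellich theorem $H_p$ is self-adjoint on the domain $\cD$ of
$H_p^{(0)}$, which is independent of $p$, and the finite sequences of
$C_0^\infty$ functions form a core. The same applies to the compressions.
Testing against the core shows that $F\in\cF$ belongs to $\cD$ as soon as the
sequence \eqref{H} belongs to $\cF$. This settles all questions of domain
when we use the pull-through formulas
\begin{gather}
a(q)H_pF=H_p(q)\,a(q)F+\alpha\,\hat c_p(q)F,\label{pt1}\\
H_p\int a^*(q)\Phi(q)\,dq=\int a^*(q)H_p(q)\Phi(q)\,dq
+\alpha\int\hat c_p(q)^*\Phi(q)\,dq,\label{pt2}
\end{gather}
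which are read off from \eqref{H} component by component.

Fix $\delta\in(0,c_o/2]$. In this section $(p,z)$ ranges over the open set
$z<\lambda_2^0(p)-\delta$. The constants, and the smallness required of
$\alpha$, depend only on $\delta$, $d$, $\eps$ and $c$.

\begin{lemma}\label{L:res}
For small $\alpha$ the operators
\begin{gather*}
T_0=H_{p-q-q'}+\eps(q)+\eps(q')-z,\\
T_1=H^{(\ge1)}_{p-q}+\eps(q)-z,\qquad T_2=H_p^{(\ge2)}-z
\end{gather*}
are bounded below by $\delta/2$. Their inverses $R_0,R_1,R_2$ are $C^\infty$
in norm as functions of $(p,z,q,q')$, with $\|NR_j\|\le C$ and
$\|\partial^\beta R_j\|\le C_\beta$ for all $\beta$.
\end{lemma}

\begin{proof}
Write any of the three operators as $T=T^0+\alpha V$, and let $R=T^{-1}$. On
each sector $T^0$ is multiplication by $e^0_{n,p}-z$ for some
$n\ge\max(2,N)$, with at most two of the $n$ arguments frozen. Let
$L=\sup|\nabla\eps|$. Transferring the momentum $r$ of the particle to the
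first boson gives $\lambda_n^0(p)\le\sum_j\eps(q_j)+L|r|$. With \eqref{gap}
this yields
\[
e^0_{n,p}-z\ge\delta+(n-2)c_o+\max\bigl(0,\tfrac12r^2-L|r|\bigr)
\ge C^{-1}(1+n+|r|).
\]
By \eqref{V}, therefore, $\pm V\le CT^0$ and $\|V(T^0)^{-1}\|\le C$. For small
$\alpha$ it follows that $T\ge T^0/2\ge\delta/2$, $\|T^0R\|\le2$ and
$\|NR\|\le C$.

Each derivative of $e^0_{n,p}-z$ of order $\ge1$ in the parameters is
$O(1+|r|)$. Thus $T$ is smooth as a bounded operator from its fixed domain
with the graph norm, and $\|(\partial^\beta T)R\|\le C_\beta$ for
$|\beta|\ge1$. It remains to iterate $\partial R=-R(\partial T)R$.
\end{proof}

We extend $R_1$ and $R_2$ by zero to all of $\cF$ and define
\begin{equation}\label{ug}
u_p(z;q)=\Omega-\alpha R_1v_{p-q},\qquad
g_p(z;q)=e^0_{1,p}(q)-z-\alpha^2(v_{p-q},R_1v_{p-q}).
\end{equation}
Projecting on $\Omega$ and on $\cH^{(\ge1)}$ verifies \eqref{main}. By
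Lemma~\ref{L:res}, $Nu$ is bounded, and both $u$ and the nonnegative function
$(v_{p-q},R_1v_{p-q})$ are bounded with all their derivatives. Hence the
derivatives of $g$ of order $\ge2$ are bounded. Since $\partial_zR_1=R_1^2$
and $\eps$ is convex, for small $\alpha$
\begin{equation}\label{convex}
-1-C\alpha^2\le\partial_zg\le-1,\qquad \nabla_q^2g\ge\tfrac12 I .
\end{equation}

\begin{lemma}\label{L:thr}
For each $p$ the system $g_p(z;q)=0$, $\nabla_qg_p(z;q)=0$ has exactly one
solution $(z,q)=(\Sigma(p),q_p)$. It satisfies $\Sigma(p)\le\lambda_1^0(p)$ and
\begin{equation}\label{quad}
g_p(\Sigma(p);q)\ge\tfrac14|q-q_p|^2 .
\end{equation}
The functions $\Sigma(p)$ and $q_p$ are smooth, with first derivatives bounded
by $C$, and $\nabla\Sigma(p)=p-q_p+O(\alpha^2)$.
\end{lemma}

\begin{proof}
By \eqref{convex}, $g_p(z;\cdot)$ has exactly one critical point, its minimum.
The minimal value is continuous and strictly decreasing in $z$, tends to
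$+\infty$ as $z\to-\infty$, and is $\le0$ at $z=\lambda_1^0(p)$. So it has a
unique zero $\Sigma(p)\le\lambda_1^0(p)$, and \eqref{quad} follows from
\eqref{convex}.

At the solution $p-q_p=\nabla\eps(q_p)+O(\alpha^2)$ is bounded, hence so is
$\nabla_pg=p-q_p+O(\alpha^2)$. The Jacobian of the system in $(z,q)$ is
bounded and block triangular there, with diagonal blocks $\partial_zg$ and
$\nabla_q^2g$. The implicit function theorem gives the remaining claims, with
$\nabla\Sigma=-\nabla_pg/\partial_zg$.
\end{proof}

We shall see in Section~\ref{S:gs} that $\Sigma(p)=\lambda_1(p)$.

Write $u(q)=u_p(z;q)$. Apply $a(q')$ to \eqref{main} and use \eqref{pt1} at
momentum $p-q$. As $a(q')\Omega=0$, we obtain for every $q$ and almost every
$q'$
\begin{equation}\label{cloud}
a(q')u(q)=-\alpha R_0\,\hat c_{p-q}(q')u(q),\qquad
\|a(q')u(q)\|\le C\alpha h(q').
\end{equation}

\begin{lemma}\label{L:form}
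Let $\varphi\in C_0^\infty(\R^d)$. The minimum of $(F,(H_p-z)F)$ over all
$F\in\cD$ with $f_0=0$ and $f_1=\varphi$ equals
\begin{equation}\label{Q}
Q_{p,z}(\varphi)=\int g_p(z;q)|\varphi(q)|^2dq
-\alpha^2\iint\overline{\varphi(q)}D_p(z;q,q')\varphi(q')\,dq\,dq',
\end{equation}
where
\[
D_p(z;q,q')=\bigl(\hat c_{p-q}(q')u(q),R_0\,\hat c_{p-q'}(q)u(q')\bigr)
+\bigl(\hat c_p(q)^*u(q),R_2\,\hat c_p(q')^*u(q')\bigr).
\]
For all derivatives in $(p,z,q,q')$ one has
\begin{equation}\label{D}
|\partial^\beta D_p(z;q,q')|\le C_\beta h(q)h(q'),\qquad|\beta|\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $U=\int\varphi(q)a^*(q)u(q)dq$ and $K=\int\varphi(q)\hat c_p(q)^*u(q)dq$.
By \eqref{pt2} and \eqref{main}, $(H_p-z)U=g\varphi+\alpha K$, where
$g\varphi\in\cH^{(1)}$. The first two components of $U$ are $0$ and $\varphi$.
So the admissible vectors are $F=U+X$ with $X\in\cD\cap\cH^{(\ge2)}$, and
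\[
(F,(H_p-z)F)=\int g|\varphi|^2+\alpha(U,K)
+2\alpha\operatorname{Re}(X,K)+(X,T_2X).
\]
The minimum of the last two terms is $-\alpha^2(K,R_2K)$, which gives the
second term of $D_p$. Since $a(q)\hat c_p(q')^*=\hat c_{p-q}(q')^*a(q)$,
\[
(U,K)=\iint\overline{\varphi(q)}\varphi(q')
\bigl(\hat c_{p-q}(q')u(q),a(q)u(q')\bigr)\,dq\,dq' .
\]
Inserting \eqref{cloud} gives the first term. The bound \eqref{D} follows from
Lemma~\ref{L:res}, condition 2 and the Leibniz rule.
\end{proof}

\section{Construction of the one-boson branch}\label{S:one}

In this section we prove part 2) with $\Sigma(p)$ in place of $\lambda_1(p)$.
Take $\delta=\frac12\min(c_o,\lambda_2^0(p)-\kappa)$, let $\alpha$ be as small
as Section~\ref{S:elim} requires, and suppose $\kappa>\Sigma(p)$. By
\eqref{convex} the set
\[
G=G_p^{(1),\kappa}=\{q:\ g_p(\kappa;q)<0\}
\]
is open, bounded and convex, and it contains $q_p$. For $q\in G$ the function
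$g_p(\,\cdot\,;q)$ has a unique zero $\xi(q)=\xi_p^\kappa(q)<\kappa$, which is
$C^\infty$ by the implicit function theorem. Since $g$ does not depend on
$\kappa$, the assertions about $\kappa_1<\kappa_2$ hold.

The function $g_p(z;\cdot)$ has a zero exactly when $z\ge\Sigma(p)$, so the
range of $\xi$ is $[\Sigma(p),\kappa)$. A critical point of $\xi$ gives a
solution of the system in Lemma~\ref{L:thr}, so $\nabla\xi\neq0$ on
$G'=G\setminus\{q_p\}$. Two integrations by parts then show that
\begin{equation}\label{osc}
\int e^{-it\xi(q)}Y(q)\,dq=O(t^{-2}),\qquad t\to\infty,
\end{equation}
for every smooth $Y$, scalar or $\cF$-valued, with compact support in $G'$. In
particular, by density, $e^{-it\xi}\to0$ weakly in $L^2(G)$.

For $q\in G$ let $\psi(q)$ be the vector $u_p(\xi(q);q)$ divided by its norm,
which is at least $1$. It is smooth in $q$, and
$H_p(q)\psi(q)=\xi(q)\psi(q)$ by \eqref{main}. Define
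\[
J\varphi=\int_G\varphi(q)\,a^*(q)\psi(q)\,dq,\qquad\varphi\in L^2(G).
\]

\begin{lemma}\label{L:wave}
The strong limit $W=\lim_{t\to\infty}e^{itH_p}Je^{-it\xi}$ exists and is an
isometry of $L^2(G)$ into $\cF$.
\end{lemma}

\begin{proof}
By \eqref{ccr}, $\|J\varphi\|^2=\|\varphi\|^2+(\varphi,M\varphi)$, where $M$
has the kernel $(a(q')\psi(q),a(q)\psi(q'))$. By \eqref{cloud} this kernel is
$O(h(q)h(q'))$. Thus $M$ is compact and $J$ is bounded, and it suffices to
prove convergence on $\varphi\in C_0^\infty(G')$. For such $\varphi$,
\eqref{pt2} gives
\[
\frac d{dt}\,e^{itH_p}Je^{-it\xi}\varphi
=i\alpha\,e^{itH_p}\int e^{-it\xi(q)}\varphi(q)\,\hat c_p(q)^*\psi(q)\,dq,
\]
which is integrable in $t$ by \eqref{osc}. So $W$ exists. Since $M$ is compact
and $e^{-it\xi}\varphi\to0$ weakly, $\|Je^{-it\xi}\varphi\|\to\|\varphi\|$.
\end{proof}

The definition of $W$ implies $e^{isH_p}W=We^{is\xi}$ for all real $s$. Hence
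the closed subspace $\cH_1^\kappa(p)=WL^2(G)$ reduces $H_p$, and $W$ is the
required unitary equivalence.

\section{The ground state}\label{S:gs}

From now on $\delta=c_o/2$, so that the constants $C$ and the smallness of
$\alpha$ depend only on $d$, $\eps$ and $c$.

\subsection{The spectrum below the threshold}

Put $\|\varphi\|_p^2=\int|q-q_p|^2|\varphi(q)|^2dq$ and
$Q_p=Q_{p,\Sigma(p)}$. By the Schwarz inequality,
\begin{equation}\label{schwarz}
\Bigl(\int h|\varphi|\Bigr)^2\le\|\varphi\|_p^2\int\frac{h(q)^2\,dq}{|q-q_p|^2}
\le C\|\varphi\|_p^2 .
\end{equation}
This is the only place where $d\ge3$ is used. Together with \eqref{quad},
\eqref{Q} and \eqref{D} it gives, for small $\alpha$,
\begin{equation}\label{coercive}
Q_p(\varphi)\ge\bigl(\tfrac14-C\alpha^2\bigr)\|\varphi\|_p^2
\ge\tfrac18\|\varphi\|_p^2 .
\end{equation}
By Lemma~\ref{L:form}, $H_p^{(\ge1)}\ge\Sigma(p)$ on a core, so
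$\lambda_1(p)\ge\Sigma(p)$.

For $z<\lambda_1(p)$ we can eliminate $\cH^{(\ge1)}$ from the equation
$(H_p-z)F=F'$. This leaves a scalar equation for $f_0$, with the coefficient
\[
\Delta_p(z)=\tfrac12p^2-z-\alpha^2s_p(z),\qquad
s_p(z)=\bigl(v_p,(H_p^{(\ge1)}-z)^{-1}v_p\bigr).
\]
Thus $z\in\spec H_p$ if and only if $\Delta_p(z)=0$. In that case $z$ is a
simple eigenvalue, with eigenvector $\Omega-\alpha(H_p^{(\ge1)}-z)^{-1}v_p$.
The function $s_p$ is continuous, nonnegative and non-decreasing. So
$\Delta_p$ decreases strictly from $+\infty$, and $H_p$ has at most one
spectral point below $\lambda_1(p)$.

On the other hand, Section~\ref{S:one} with $\kappa=\lambda_2^0(p)-2c_o/3$
(and its own $\delta=c_o/3$) shows that for small $\alpha$, uniformly in $p$,
the spectrum contains the nondegenerate interval $[\Sigma(p),\kappa)$.
Therefore
\[
\lambda_1(p)=\Sigma(p).
\]
This completes the proof of part 2), where we take $\bar\alpha_0\le\alpha_0$.
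Also $\lambda_1(p)<\lambda_2(p)$, since $T_2\ge\delta/2$ at $z=\Sigma(p)$.

Let $s(p)=\sup_{z<\lambda_1(p)}s_p(z)$. For a positive operator $T$ with
bounded inverse, $(v,T^{-1}v)$ is the supremum of $|(v,F)|^2/(F,TF)$ over any
core. We use the core of all $F\in\cD\cap\cH^{(\ge1)}$ with
$f_1\in C_0^\infty$, exchange the suprema over $z$ and $F$, and apply
Lemma~\ref{L:form}. This gives
\begin{equation}\label{s}
s(p)=\sup_{0\ne\varphi\in C_0^\infty}\frac{|(v_p,\varphi)|^2}{Q_p(\varphi)}
\le C,
\end{equation}
where the bound follows from \eqref{schwarz} and \eqref{coercive}. The
eigenvalue $\xi_p^{(0)}$ exists exactly when $p$ lies in
\[
G^{(0)}=\{p:\ \Delta(p)<0\},\qquad
\Delta(p)=\tfrac12p^2-\lambda_1(p)-\alpha^2s(p).
\]
Since $\lambda_1(p)\le\lambda_1^0(p)\le\eps(p)\le C(1+|p|)$, the set $G^{(0)}$
lies in a ball $\{|p|\le C\}$. For $p\in G^{(0)}$ we have
$\xi_p^{(0)}=\frac12p^2-\alpha^2s_p(\xi_p^{(0)})$. Hence
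$\xi_p^{(0)}\le p^2/2$, strictly if $v_p\ne0$, and
\begin{equation}\label{edge}
0<\lambda_1(p)-\xi_p^{(0)}\le-\Delta(p).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{C}]
In the setting of Section~\ref{S:one}, $\xi(q)-\eps(q)$ is an eigenvalue of
$H_{p-q}$. It lies below $\lambda_1(p-q)$, because $T_1\ge\delta/2$ at
$z=\xi(q)$. So it equals $\xi^{(0)}_{p-q}$.
\end{proof}

\subsection{The domain $G^{(0)}$}

\begin{lemma}\label{L:lip}
$|s(p)-s(p')|\le C|p-p'|$ for all $p,p'$.
\end{lemma}

\begin{proof}
In \eqref{s} we may take $\varphi=\varphi_p=\chi(\,\cdot-q_p)$, where
$\chi\in C_0^\infty$ and $\int|x|^2|\chi(x)|^2dx=1$. It suffices to bound the
$p$-gradient of the quotient uniformly in $\chi$. Substitute $q=q_p+x$ and
$q'=q_p+x'$ in all the integrals, and recall that $\Sigma(p)$ and $q_p$ have
bounded first derivatives.

For every $p$, the function $\tilde g(p,x)=g_p(\Sigma(p);q_p+x)$ vanishes at
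$x=0$ together with its $x$-gradient. So does $\nabla_p\tilde g$, whose second
$x$-derivatives are bounded. Hence $|\nabla_p\tilde g|\le C|x|^2$. The terms
containing $v_p$ and $D_p$ are estimated by condition 2, \eqref{D} and
\eqref{schwarz}. We find
\[
|(v_p,\varphi_p)|+|\nabla_p(v_p,\varphi_p)|+|\nabla_p[Q_p(\varphi_p)]|\le C .
\]
Since $Q_p(\varphi_p)\ge1/8$, the lemma follows.
\end{proof}

Thus $\Delta$ is continuous, $G^{(0)}$ is open, and $\Delta=0$ on
$\partial G^{(0)}$. Now \eqref{edge} and the continuity of $\lambda_1$ give
$\xi_{p'}^{(0)}\to\lambda_1(p)$ as $p'\to p\in\partial G^{(0)}$.

To see that $G^{(0)}$ is connected, we use
$\nabla\lambda_1(p)=p-q_p+O(\alpha^2)$ and
$\lambda_1(p)=\frac12(p-q_p)^2+\eps(q_p)+O(\alpha^2)$. In the ball containing
$G^{(0)}$ these relations give
\begin{align*}
p\cdot\nabla\bigl(\tfrac12p^2-\lambda_1(p)\bigr)&=p\cdot q_p+O(\alpha^2)\\
&=\tfrac12p^2-\lambda_1(p)+\tfrac12q_p^2+\eps(q_p)+O(\alpha^2).
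\end{align*}
Let $p\in G^{(0)}$. By Lemma~\ref{L:lip}, $y(t)=\Delta(tp)$ is Lipschitz on
$[0,1]$, and for small $\alpha$ it satisfies
$ty'(t)-y(t)\ge c_o-C\alpha^2>0$ almost everywhere. So $y(t)/t$ increases, and
$y(t)<0$ for $0<t\le1$. Also $\Delta(0)\le-\lambda_1(0)\le-c_o+C\alpha^2<0$.
Hence $G^{(0)}$ contains the origin and is star-shaped with respect to it.

\subsection{Comparison with the free thresholds}

It remains to compare $\lambda_n(p)$ with $\lambda_n^0(p)$ for $n=1,2$. Fix
$p$ and $\alpha$, and put $B=H_p-\lambda_n^0(p)$. Let $(\bar q,\dots,\bar q)$
minimize $e^0_{n,p}$, and let $F_j\in\cH^{(n)}$ be unit vectors whose supports
shrink to this point. Then $(F_j,BF_j)\to0$, so
$\lambda_n(p)\le\lambda_n^0(p)$.

Let $k=p-n\bar q$ and $Y_j=\int a^*(q)\hat c_p(q)F_j\,dq\in\cH^{(n+1)}$, so
that $(Y_j,BF_j)=\alpha\|Y_j\|^2$. By condition 2, $Y_j$ differs by $o(1)$
from $\int v_k(q)a^*(q)F_j\,dq$, whose norm is at least $\|v_k\|$ by
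\eqref{ccr}. The rapid decrease of $h$ gives $(Y_j,BY_j)\le b$ with $b$
independent of $j$. For $t>0$, therefore,
\[
\limsup_{j\to\infty}\bigl(F_j-tY_j,B(F_j-tY_j)\bigr)
\le-2t\alpha\|v_k\|^2+bt^2 .
\]
If $v_k\ne0$, the right side is negative for small $t$, and
$\lambda_n(p)<\lambda_n^0(p)$. Theorem~\ref{T} is proved. \hfill$\square$

\section{Concluding remarks}

1. Sections~\ref{S:elim} and~\ref{S:one} do not use the dimension. Part 2) of
the theorem, with $\Sigma(p)$ in place of $\lambda_1(p)$, therefore holds also
for $d=1,2$.

2. No boundary value of a resolvent inside the continuous spectrum is needed.
For this reason the proof does not produce the formulas for generalized
eigenfunctions which \cite{AMZ} derives on the way to the theorem.

3. The two problems listed at the end of \cite{AMZ} are not treated here. They
are to reach $\kappa=\lambda_2(p)$ at fixed $\alpha$, and to show that the
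ground state and $\cH_1^\kappa(p)$ exhaust the spectral subspace below
$\kappa$. For couplings independent of the particle momentum, see
\cite{MR,DM} for results in both directions.

\end{document}
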